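\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\jac}[2]{\big(\tfrac{#1}{#2}\big)}
\newcommand{\Favg}{\frac{1}{\#\cF}\sum_{d\in\cF}}
\newcommand{\flatsum}{\sideset{}{^\flat}\sum}

\title{Murmurations in short families of quadratic twists on $\GL_1$ and $\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

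\begin{document}

\begin{abstract}
Cowan exhibited murmurations, with a sharp cutoff, in the twists of a $\GL_1$ automorphic representation by $D^\delta$ fundamental discriminants close to $D$, for $\frac56<\delta<1$. We show that the true threshold for $\delta$ equals the threshold for counting squarefree integers in short intervals, which is known to be less than $\frac15$. For almost all $D$, every $0<\delta<1$ is admissible. For $\delta>\frac47$ we determine the exact order of the error term.

We also prove the corresponding formula on $\GL_2$, for the quadratic twists of any holomorphic or Maass newform, when $\delta>\frac{26}{27}$. All of these results are unconditional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Murmurations}

When Dirichlet coefficients $a(n)$ are averaged over $L$-functions with the same root number and nearly the same conductor, the result often depends only on the ratio of $n$ to that conductor. These \emph{murmurations} were found experimentally by He--Lee--Oliver--Pozdnyakov \cite{HLOP}, and were established for newforms by Zubrilina \cite{Zub}. In quadratic twist families, averages over primes were computed under GRH by Lee--Oliver--Pozdnyakov \cite{LOP} and Dong--Gao \cite{DG}. Our subject is the average over all integers, which Cowan \cite{Cow} evaluated unconditionally on $\GL_1$.

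Let $\varphi$ be an automorphic representation of conductor $q$, with Dirichlet coefficients $a(n)$ in the analytic normalization. Put $q_*=4q$ if $2\parallel q$, and $q_*=q$ otherwise. Let $\ell$ be a reduced class modulo $q_*$ which contains a positive fundamental discriminant. For $D$ large and $1\le H\le D/2$, set $I=(D-H,D)$ and
\[
\cF=\{d\in I:\ d\text{ a fundamental discriminant},\ d\equiv\ell \bmod q_*\},\qquad
S(x)=\Favg\frac1{\sqrt x}\sum_{n<x}a(n)\chi_d(n).
\]
Let $g(k)$ be the mean value of $\chi_d(k)$ over all positive fundamental discriminants $d\equiv\ell\bmod q_*$. It is computed in the proof of Lemma \ref{lem:disc}; in particular
\begin{equation}\label{eq:g}
g(k)=\one{k=\square}\prod_{p\mid k}\frac{p}{p+1}\qquad\text{if }(k,q)=1.
\end{equation}

First let $\varphi=|\cdot|^{i\tau}\chi$, where $\tau$ is real and $\chi$ is primitive modulo $q$, so that $a(n)=n^{i\tau}\chi(n)$. Put $\kappa=\frac{1-\chi(-1)}2$ and write $G(\chi)$ for the Gauss sum. The root number $\omega=i^{-\kappa}\chi(d)\chi_d(q)G(\chi)/\sqrt q$ of $\chi\chi_d$ is constant on $\cF$. Define
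\[
y=\frac{x}{qD},\qquad
\cM_1(y)=\sqrt y\sum_{m=1}^\infty\bar\chi(m)^2g(m^2)\Phi(m^2y),\qquad
\Phi(v)=2\int_0^1u^{i\tau}\cos\Big(2\pi uv-\frac{\pi\kappa}2\Big)du.
\]
Cowan's main theorem \cite[Thm.\ 1.1]{Cow} evaluates $S(x)$ when $\#\cF=D^{\delta+o(1)}$ with $\frac56<\delta<1$, and $y=D^{o(1)}$. The main term is $\omega x^{i\tau}\cM_1(y)$ (see Remark \ref{rem:main}), and the error is
\begin{equation}\label{eq:cowan}
\ll\big(q^{\frac16}D^{\frac\rho{12}}+q^{\frac34}D^{\rho}+|\tau|D^{\delta-1}\big)(qD)^\eps,\qquad\rho=\max\big\{\delta-1,\tfrac58-\tfrac34\delta\big\}.
\end{equation}
This is at best $D^{-1/168+\eps}$.

Our first theorem identifies the range of $\delta$ in which the formula holds. Let $\vartheta$ be the infimum of those $\theta>0$ for which there is an $\eta>0$ such that
\begin{equation}\label{eq:sqfree}
\sum_{X<n\le X+Y}\mu^2(n)=\frac6{\pi^2}Y\big(1+O(X^{-\eta})\big)\qquad(X^\theta\le Y\le X).
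\end{equation}
Pandey \cite[Thm.\ 1.1]{Pan}, going beyond Filaseta--Trifonov \cite{FT}, proved that $\vartheta<\frac15$; explicitly, $\vartheta\le\frac15-\frac2{90935}$ \cite{Pan2}. It is expected that $\vartheta=0$.

\begin{theorem}[The range of validity on $\GL_1$]\label{thm:range}
Let $0<\delta<1$, and consider the formula
\begin{equation}\label{eq:mur}
S(x)=\omega x^{i\tau}\cM_1(y)+O_\delta(D^{-\eta})\qquad\big(q,\,|\tau|,\,y,\,y^{-1}\le D^\eta\big).
\end{equation}
\begin{enumerate}
\item[(i)] If $\delta>\vartheta$, and in particular if $\delta\ge\frac15$, then there is an $\eta>0$ such that \eqref{eq:mur} holds whenever $D^{\delta-\eta}\le\#\cF\le D^{\delta+\eta}$.
\item[(ii)] If the conclusion of \textup{(i)} holds, even just for the trivial representation, then $\delta\ge\vartheta$.
\item[(iii)] For every $\delta$ there is an $\eta>0$ such that \eqref{eq:mur} holds with $H=D^\delta$ for all but $O(X^{1-\eta})$ integers $D\le X$.
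\end{enumerate}
\end{theorem}

\begin{theorem}[The error term on $\GL_1$]\label{thm:error}
Uniformly for $D^{1/2}\le H\le D/2$, $q\le D^{1/7}$, $D^{-1}\le y\le D$ and real $\tau$,
\[
S(x)-\omega x^{i\tau}\cM_1(y)\ll_\eps\Big(\frac HD\Big)^{\frac12}+|\tau|\frac HD+q(1+|\tau|)\frac{1+y}{\sqrt y}\big(D^{\frac16}H^{-\frac23}+D^{-\frac14}\big)D^\eps.
\]
In particular, if $\chi,\ell,\tau$ are fixed, $y\asymp1$, and $H=D^\delta$ with $\frac47<\delta<1$, then the left hand side is $O(D^{(\delta-1)/2})$. This is best possible: its absolute value is $\gg D^{(\delta-1)/2}$ at one of the points $y=j/q$, $1\le j\le q$.
\end{theorem}

At $\delta=\frac{13}{14}$, where \eqref{eq:cowan} is smallest, the true saving is therefore $\frac1{28}$ rather than $\frac1{168}$. As $\delta$ decreases to $\frac47$ the saving increases to $\frac3{14}$.

Now let $\varphi$ be a fixed holomorphic or Maass cuspidal newform of level $q$ and any nebentypus. For $d\in\cF$ the functional equation reads
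\begin{equation}\label{eq:fe}
L(s,\varphi\otimes\chi_d)=\omega\,\gamma(s)\Big(\frac{qd^2}{\pi^2}\Big)^{\frac12-s}L(1-s,\bar\varphi\otimes\chi_d),\qquad
\gamma(s)=\prod_{j=1,2}\frac{\Gamma\big(\frac{1-s+\bar\kappa_j}2\big)}{\Gamma\big(\frac{s+\kappa_j}2\big)},
\end{equation}
with $\omega$ and the $\kappa_j$ independent of $d$ \cite[\S2.4]{Cow}. In this setting define
\[
y=\frac{x}{qD^2},\qquad
\cM_2(y)=\sum_{k=1}^\infty\frac{\overline{a(k)}g(k)}{\sqrt k}W(\pi^2ky),\qquad
W(v)=\frac1{2\pi i}\int_{(3/4)}\gamma(s)v^{s-\frac12}\frac{ds}s.
\]

\begin{theorem}[Murmurations for quadratic twists on $\GL_2$]\label{thm:gl2}
The series $\cM_2$ converges absolutely to a continuous function which is not identically zero. For $y$ in a fixed compact subset of $(0,\infty)$ and $D^{26/27}\le H\le D/2$,
\[
S(x)=\omega\,\cM_2(y)+O\bigg(D^\eps\Big(\frac HD\Big)^{\frac12}+D^\eps\Big(\frac{D^{26}}{H^{27}}\Big)^{\frac1{38}}\bigg).
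\]
\end{theorem}

This saves a power of $D$ when $H=D^\delta$ with $\frac{26}{27}<\delta<1$. It applies in particular to the quadratic twists of any elliptic curve over $\mathbb{Q}$. On $\GL_2$, Cowan obtains mean values of $L$-functions \cite{Cow}, but no murmuration formula.

Some questions remain. We do not prove \eqref{eq:mur} for all $\delta>0$ and all $D$; by Theorem \ref{thm:range}, this is equivalent to the open conjecture $\vartheta=0$. We do not claim that $\frac47$ or $\frac{26}{27}$ is optimal.

\begin{remark}\label{rem:main}
For $0<\sigma<1$ one has
\[
\int_0^\infty\Phi(v)v^{-s+i\tau}dv=\frac{\pi^{s-\frac12-i\tau}}{s}\,\frac{\Gamma\big(\frac{1-s+i\tau+\kappa}2\big)}{\Gamma\big(\frac{s-i\tau+\kappa}2\big)}.
\]
Mellin inversion and a shift to $\sigma=\frac34$ turn $\omega x^{i\tau}\cM_1(y)$ into the integral and residue of \cite[Thm.\ 1.1]{Cow}, with one correction. For odd $q$, the formula printed there corresponds to omitting $p=2$ from \eqref{eq:g}. That factor is needed, since a third of the discriminants in the progression are then even.
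\end{remark}

\subsection{Mean values of quadratic characters}

The prototype for $S(x)$ is the double sum of Jacobi symbols studied by Conrey--Farmer--Soundararajan \cite{CFS}, and later by \v Cech \cite{Cech}. Its main term, like $\cM_1$, is a relative of Riemann's nondifferentiable function. In those papers both variables run over long intervals, and neither is sieved. Sawin--Sutherland \cite{SS} use Voronoi summation to predict murmurations for elliptic curves, and our dual sum on $\GL_2$ is of the same kind.

Bounding the tail of P\'olya's Fourier expansion by high moments goes back to Montgomery--Vaughan \cite{MV79}. Lamzouri \cite{Lam} did this for quadratic characters, using Heath-Brown's large sieve \cite{HB}. We use the same idea, and we truncate the squarefree sieve as in Soundararajan \cite{Sou}.

\subsection{Techniques and ingredients}

We apply the functional equation to the whole sum over $n$, instead of using an approximate functional equation. On $\GL_1$ the dual sum resembles $L(1,\chi_d)$, and for all but very few $d$ it is governed by its first few terms. Those terms depend only on the distribution of $\cF$ to small moduli. A Selberg majorant deduces this distribution from \eqref{eq:sqfree}, and a dilation argument gives the converse. For Theorem \ref{thm:error} we complete either the sum over $d$ or the dual sum, according to the size of the square factor being sieved.

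On $\GL_2$ the dual sum is far from absolutely convergent, and the sharp cutoff is the main difficulty. We smooth it at relative scale $1/T$. Removing the smoothing requires $T$ to exceed $D^{1/2}$, while a termwise estimate of the dual sum requires $T$ to be less than $D^{1/2}$. We cross this point by means of Lemma \ref{lem:short}, which is one step of the recursion in \cite{HB}, performed on a short interval. Alternating between functional equations in $n$ and in $d$ is familiar from double Dirichlet series \cite{DGH}. No information about zeros in the critical strip is used.

\subsection{Outline and setup}

Section \ref{sec:strategy} passes to the dual sums. Section \ref{sec:ground} collects the tools with which Section \ref{sec:bounds} estimates them, and Section \ref{sec:proofs} deduces the theorems. Routine proofs are in Appendix \ref{sec:aux}, and Appendix \ref{sec:gloss} lists notation.

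We write $s=\sigma+it$, $e(u)=e^{2\pi iu}$, $\tilde w(s)=\int_0^\infty w(u)u^{s-1}du$, and $\sigma_0$ for the divisor function. The notation $k\sim K$ means $K\le k<2K$. Sums marked $\flat$ run over odd squarefree integers, $\|\cdot\|$ is the $\ell^2$ norm, and
\[
\langle F\rangle_T=\Big(\frac1T\int_{-T}^T|F(t)|^2dt\Big)^{1/2}.
\]
The number $\eps>0$ is arbitrarily small, and $U\lle V$ means $U\ll_\eps D^{O(\eps)}V$. \emph{Negligible} means $O_B(D^{-B})$ for every $B$. All lengths and conductors lie between fixed powers of $D$. On $\GL_1$, implied constants are independent of $\chi,\ell,\tau$ unless these are declared fixed. On $\GL_2$ they may depend on $\varphi$ and on the range of $y$.

\section{Strategy}\label{sec:strategy}

\subsection{The dual sum on $\GL_1$}

Let $P(v)=2\int_0^v\cos(2\pi u-\frac{\pi\kappa}2)\,du$, which is a linear combination of $1$ and $e(\pm v)$. P\'olya's expansion \cite[\S9.4]{MV} gives, for $d\in\cF$, $q\le D$ and $u>0$,
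\begin{equation}\label{eq:polya}
\Psi_d(u):=\sum_{n<u}\chi\chi_d(n)=\omega\sqrt{qd}\sum_{k\le qD^2}\frac{\bar\chi\chi_d(k)}kP\Big(\frac{ku}{qd}\Big)+O(1).
\end{equation}
Replacing $\chi_d(k)$ by its mean leads to
\[
\cR(v)=\sum_{m=1}^\infty\frac{\bar\chi(m)^2g(m^2)}{m^2}P(m^2v).
\]
Since $P(v)-P(v')\ll\min\{1,|v-v'|\}$, we have $\cR(v)-\cR(v')\ll|v-v'|^{1/2}$, and so $\cR(v)\ll v^{1/2}$. Integrating by parts in $\Phi$ gives
\begin{equation}\label{eq:MR}
\cM_1(y)=y^{-\frac12}\cR(y)-Z(y),\qquad Z(y)=i\tau y^{-\frac12-i\tau}\int_0^yv^{i\tau-1}\cR(v)\,dv.
\end{equation}

\begin{lemma}\label{lem:M1}
We have $yZ'(y)\ll1+|\tau|$. Hence $\cM_1(\frac x{qd})-\cM_1(y)\ll(H/D)^{1/2}+|\tau|H/D$ for $d\in I$.
\end{lemma}

This lemma and Lemmas \ref{lem:W}, \ref{lem:coef}, \ref{lem:mixed} and \ref{lem:reflect} are proved in Appendix \ref{sec:aux}. For $Y\ge1$ define
\begin{equation}\label{eq:E}
E(Y)=\sup_{J,X}\bigg|\sum_{k\le qD^2}\frac{\bar\chi(k)}k\sum_{d\in\cF\cap J}\big(\chi_d(k)-g(k)\big)e\Big(\frac{kX}d\Big)\bigg|,
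\end{equation}
where $J$ runs over subintervals of $I$ and $X$ over real numbers with $|X|\le YD$.

\begin{proposition}\label{prop:reduce}
If $\cF\neq\emptyset$, $q\le D$ and $D^{-1}\le y\le D$, then
\[
S(x)=\frac{\omega x^{i\tau}}{\#\cF}\sum_{d\in\cF}\cM_1\Big(\frac x{qd}\Big)+O\bigg(\frac{1+|\tau|}{\sqrt y}\Big(\frac{E(1+y)}{\#\cF}+D^{-\frac12}\Big)\log D\bigg).
\]
\end{proposition}

\begin{proof}
Let $F(u)=\sum_{d\in\cF}\big(\Psi_d(u)-\omega\sqrt{qd}\,\cR(u/qd)\big)$. For $u\le1$ we have $F(u)\ll u^{1/2}\#\cF$. For $1\le u\le x$, we use \eqref{eq:polya} and remove the factor $\sqrt d$ by partial summation, which gives $F(u)\ll\sqrt{qD}\,E(1+y)+\#\cF$. By partial summation in $n$ and \eqref{eq:MR}, the error to be estimated equals
\[
\frac1{\#\cF\sqrt x}\Big(x^{i\tau}F(x)-i\tau\int_0^xu^{i\tau-1}F(u)\,du\Big).\qedhere
\]
\end{proof}

\subsection{The dual sum on $\GL_2$}\label{sec:dual2}

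We use the bounds $|a(p^j)|\le(j+1)p^{7j/64}$ and $\mathrm{Re}\,\kappa_j\ge-\frac7{64}$ of Kim--Sarnak \cite{KS}. The second shows that $\gamma$ is holomorphic for $\sigma\le\frac34$. We also use the Rankin--Selberg bound
\begin{equation}\label{eq:RS}
\sum_{X<n\le X+Y}|a(n)|^2\ll Y+X^{\frac35+\eps}\qquad(0<Y\le X).
\end{equation}
This comes from Landau's theorem on Dirichlet series with nonnegative coefficients \cite{Ran}, and holds for Maass forms as well. Let
\[
\cK=\{k_0b^2:\ k_0\mid(2q)^\infty,\ (b,2q)=1\}.
\]
Every $k\notin\cK$ is uniquely $rk'$, with $r\in\cK$ and with $k'>1$ squarefree and coprime to $2q$.

\begin{lemma}\label{lem:W}
For $v>0$ and $0<|\xi|\le2$,
\[
W(v)\ll\min\{v^{\frac14},\,v^{-\frac14}\log(2+v)\},\qquad W(ve^\xi)-W(v)\ll v^{\frac14}|\xi|\log(3/|\xi|).
\]
\end{lemma}

\begin{lemma}\label{lem:coef}
We have
\[
\sum_{r\in\cK}\bigg(\flatsum_{(k,q)=1}\frac{|a(rk)|^2}{(rk)^{1+\eps}}\bigg)^{1/2}<\infty.
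\]
In particular $\sum_{r\in\cK}|a(r)|r^{-1/2-\eps}<\infty$.
\end{lemma}

Fix a smooth $\varpi\ge0$ with support in $[-1,1]$ and integral $1$. Put $\Xi(s)=\int\varpi(\xi)e^{s\xi}d\xi$ and $V_T(u)=\int\varpi(\xi)\one{u<e^{\xi/T}}d\xi$, so that $\tilde V_T(s)=\Xi(s/T)/s$. For $T=2,4,8,\dots,T_0$ let
\[
U_T(u)=V_T(u)-V_{T/2}(u)+V_1(T^2u/4)-V_1(T^2u).
\]
These functions telescope:
\begin{equation}\label{eq:tele}
\sum_TU_T(u)=V_{T_0}(u)-V_1(T_0^2u).
\end{equation}
The transform
\[
\tilde U_T(s)=\frac{\Xi(s/T)-\Xi(2s/T)}s+\frac{4^s-1}s\,\Xi(s)T^{-2s}
\]
is entire, and for every $B$ it satisfies
\begin{equation}\label{eq:UT}
\tilde U_T(\tfrac12+it)\ll T^{-1}(1+|t|/T)^{-B}.
\end{equation}
Mellin inversion and \eqref{eq:fe} give
\begin{equation}\label{eq:dual}
\frac1{\sqrt x}\sum_na(n)\chi_d(n)U_T\Big(\frac nx\Big)=\omega\sum_k\frac{\overline{a(k)}\chi_d(k)}{\sqrt k}W_T\Big(\frac{\pi^2kx}{qd^2}\Big),
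\end{equation}
where
\[
W_T(v)=\frac1{2\pi i}\int_{(\sigma)}\tilde U_T(s)\gamma(s)v^{s-\frac12}ds\qquad\text{for any }\sigma\le\tfrac34.
\]
Moving far to the left and using Stirling's formula, we see that $W_T(v)\ll_B(T^2/v)^B$ for every $B\ge1$. The terms $k\in\cK$ in \eqref{eq:dual} will produce $\cM_2$.

\section{Groundwork}\label{sec:ground}

\subsection{Character sums and Dirichlet polynomials}

Heath-Brown \cite[Thm.\ 1 and Cor.\ 3]{HB} proved that
\begin{align}
\flatsum_{m\le M}\Big|\flatsum_{n\le N}c_n\jac nm\Big|^2&\ll(MN)^\eps(M+N)\|c\|^2,\label{eq:HB}\\
\sum_{\substack{|d|\le M\\ d\text{ fundamental}}}\Big|\sum_{n\le N}c_n\chi_d(n)\Big|^2&\ll(MN)^\eps(M+N)N\max_n|c_n|^2.\label{eq:HB2}
\end{align}
By duality, \eqref{eq:HB} also holds with $\jac mn$. For $T\ge1$, the mean value theorem \cite[Thm.\ 9.1]{IK} and Gallagher's lemma \cite[Thm.\ 1]{Gal} state that
\begin{align}
\Big\langle\sum_{n\le N}c_nn^{it}\Big\rangle_T^2&\ll\Big(1+\frac NT\Big)\|c\|^2,\label{eq:MVT}\\
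\Big\langle\sum_{n\le N}c_nn^{it}\Big\rangle_T^2&\ll T\int_0^\infty\Big|\sum_{u<n\le ue^{1/T}}c_n\Big|^2\frac{du}u.\label{eq:Gal}
\end{align}
Let $\psi$ be any character modulo $\ff$. The approximate functional equation \cite[Thm.\ 5.3]{IK} has length at most $(\ff T)^{1/2+\eps}$, so \eqref{eq:MVT} gives the standard bound
\begin{equation}\label{eq:L2}
\langle L(\sigma+it,\psi)\rangle_T^2\ll(\ff T)^\eps(1+\ff/T)\qquad(\tfrac12\le\sigma\le\tfrac34).
\end{equation}

\begin{lemma}\label{lem:mixed}
Let $\psi$ be primitive modulo $\ff$, let $\beta$ be real, and let $n$ run over $N$ consecutive integers. Then
\[
\sum_n\psi(n)e(\beta n)\ll\ff^{1/2}\log2\ff+N\ff^{-1/2}.
\]
The last term may be omitted if $\ff>1$ and $|\beta|\le1/2\ff$.
\end{lemma}

For primitive $\psi$ modulo $\ff$, write $L(s,\psi)=\omega_\psi\gamma_\psi(s)\ff^{1/2-s}L(1-s,\bar\psi)$. The factor $\gamma_\psi$ depends only on the parity of $\psi$, and has modulus $1$ on $\sigma=\frac12$.

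\begin{lemma}\label{lem:reflect}
Let $\psi$ be primitive modulo $\ff>1$, and let $T\ge1$. Suppose that $w\in C_c^\infty(0,\infty)$ satisfies $\tilde w(s)\ll_{\sigma,B}N^\sigma(1+|t|/T)^{-B}$ for all $\sigma$ and $B$. If $L\gg D^\eps\ff T/N$, then up to a negligible error
\[
\sum_nw(n)\psi(n)=\frac{\omega_\psi}{2\pi i}\int_{(1/2)}\tilde w(s)\gamma_\psi(s)\ff^{\frac12-s}\sum_{l\le L}\bar\psi(l)l^{s-1}ds.
\]
\end{lemma}

\subsection{Sums over fundamental discriminants}\label{sec:disc}

The family $\cF$ is a disjoint union of at most eight sets $\nu\cN$, which we call \emph{classes}, where
\[
\nu\in\{1,4,8\},\qquad\cN=\{n\in I/\nu:\ n\text{ squarefree},\ n\equiv n_0\bmod8q\},\qquad(n_0,2q)=1.
\]
The pairs $(\nu,n_0)$ depend only on $q$ and $\ell$. For $n\equiv n_0\bmod 8q$ not necessarily squarefree, $\chi_{\nu n}$ still denotes the Kronecker symbol. Put
\[
\lambda_z(n)=\sum_{a^2\mid n,\ a\le z}\mu(a),\qquad\cE(z)=\sum_{\nu\in\{1,4,8\}}\sum_{n\in I/\nu}|\mu^2(n)-\lambda_z(n)|.
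\]

\begin{lemma}\label{lem:sieve}
For $z\ge1$,
\begin{equation}\label{eq:pairs}
\cE(z)\le\#\{(\nu,a,m):\ a>z,\ \nu a^2m\in I\}\ll H/z+D^{1/3}.
\end{equation}
If $\theta>\vartheta$, then there is an $\eta_0>0$ such that $\cE(z)\ll Hz^{-1+\eps}+z^2+HD^{-\eta_0}$ whenever $H\ge D^\theta$.
\end{lemma}

\begin{proof}
Each $a\le D^{1/3}$ admits $O(1+H/a^2)$ values of $m$. If $a>A=\max\{z,D^{1/3}\}$, then $m\le D/A^2$, and each such $m$ admits $O(1+H/\sqrt{Dm})$ values of $a$. Summing proves \eqref{eq:pairs}.

The function $\lambda_z$ is integer valued and equals $1$ on squarefree numbers. Hence $|\mu^2-\lambda_z|\le\lambda_z^2-\mu^2$. For any interval $J$,
\[
\sum_{n\in J}\lambda_z(n)^2=|J|\sum_{a,b\le z}\frac{\mu(a)\mu(b)}{[a,b]^2}+O(z^2)=|J|\Big(\frac6{\pi^2}+O(z^{-1+\eps})\Big)+O(z^2).
\]
Take $J=I/\nu$ and subtract \eqref{eq:sqfree}.
\end{proof}

\begin{lemma}\label{lem:disc}
The mean $g(k)$ exists, satisfies \eqref{eq:g}, and vanishes for $k\notin\cK$. There is a $\varrho\asymp1/q$, depending only on $q$ and $\ell$, such that for $k,z\ge1$ and intervals $J\subseteq I$,
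\[
\sum_{d\in\cF\cap J}\chi_d(k)=\varrho\,g(k)|J|+O\big(H/z+kz+\cE(z)\big).
\]
For $k\in\cK$ the error is also $O(\sigma_0(k)H^{1/2}+D^{1/3})$.
\end{lemma}

\begin{proof}
In each class replace $\mu^2(n)$ by $\lambda_z(n)$ and write $n=a^2m$. Only those $a$ coprime to $2qk$ contribute. For each of them, $m$ runs through a progression modulo $8q$, along which $\chi_{\nu a^2m}(k)$ repeats after $k$ steps. The sum over $m$ is therefore $|J|/(8q\nu a^2)$ times the mean over a period, plus $O(k)$.

If $k\notin\cK$, then some $p\nmid2q$ divides $k$ to an odd power, and the mean is $0$. If $k=k_0b^2\in\cK$, then the summand is $\chi_{\nu n_0}(k_0)\one{(m,b)=1}$, and M\"obius inversion improves $O(k)$ to $O(\sigma_0(b))$. Completing the sum over $a$ costs $O(H/z)$, and the class then contributes
\[
\frac{|J|}{8q\nu}\prod_{p\nmid2q}(1-p^{-2})\cdot\chi_{\nu n_0}(k_0)\prod_{p\mid b}\frac p{p+1}.
\]
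Sum over the classes. Taking $z=H^{1/2}$ and using \eqref{eq:pairs} gives the existence of $g$ and the last assertion.

Formula \eqref{eq:g} is now clear, except at the prime $2$ when $q$ is odd. In that case there are two classes with $\nu=1$, on which $\chi_d(2)$ takes opposite signs, two with $\nu=4$, and four with $\nu=8$. Weighting them by $1/\nu$ gives $g(2^j)=\frac13(1+(-1)^j)$ for $j\ge1$.
\end{proof}

\subsection{Quadratic characters on short intervals}

\begin{lemma}\label{lem:short}
Let $M,N,T\ge1$. Let $\beta_m$ be supported on odd squarefree $m\le M$ in one residue class modulo $4$. Put $B_r(l,t)=\sum_m\beta_{rm}\jac lmm^{it}$, $T'=TD^\eps$, and $L=M^2T'/N$. Then
\[
\sum_{N\le n\le Ne^{1/T}}\Big|\sum_m\beta_m\jac nm\Big|^2\lle\Big(\frac NT+MT^{\frac12}\Big)\|\beta\|^2+N^{\frac12}\sum_{r\le M}\sum_{l\le L}\frac{\langle B_r(l,\cdot)\rangle_{T'}^2}{\sqrt l}.
\]
\end{lemma}

\begin{proof}
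Majorize the range of $n$ by $w(n)=w_0(T\log(n/N))$, where $w_0\ge0$ is a fixed bump function. Then $\tilde w(s)\ll N^\sigma T^{-1}(1+|t|/T)^{-B}$. Open the square. The diagonal contributes $O((1+N/T)\|\beta\|^2)$.

Write the other pairs of moduli as $m_0m_1$ and $m_0m_2$, with $(m_1,m_2)=1$. Here $m_1m_2>1$ is squarefree and congruent to $1$ modulo $4$, so $\jac\cdot{m_1m_2}$ is primitive and even, with root number $1$. The sum over $n$ equals
\[
\sum_{f\mid m_0}\mu(f)\jac f{m_1m_2}\sum_nw(fn)\jac n{m_1m_2}.
\]
Apply Lemma \ref{lem:reflect} with dual length $L/f$. This is allowed because $f^2m_1m_2\le M^2$. The range $|t|>T'$ is negligible. If $l$ denotes $f$ times the dual variable, the off-diagonal terms are
\[
\ll\frac{N^{1/2}}T\sum_{m_0}\sigma_0(m_0)\sum_{l\le L}\frac1{\sqrt l}\int_{-T'}^{T'}\bigg|\sum_{\substack{(m_1,m_2)=1\\ m_1m_2>1}}\beta_{m_0m_1}\bar\beta_{m_0m_2}\jac l{m_1m_2}(m_1m_2)^{-it}\bigg|dt.
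\]
Including the term $m_1=m_2=1$ costs $\lle(NL)^{1/2}\|\beta\|^2\lle MT^{1/2}\|\beta\|^2$. By M\"obius inversion the innermost sum then becomes
\[
\sum_{(h,2l)=1}\mu(h)h^{-2it}B_{m_0h}(l,-t)\overline{B_{m_0h}(l,t)}.
\]
Apply Cauchy--Schwarz in $t$ and put $r=m_0h$.
\end{proof}

\begin{lemma}[A hybrid large sieve]\label{lem:hybrid}
Let $T\ge1$, and let $c_k$ be supported on odd $k\le T^2$. Then
\[
\Big\langle\sum_{m\le M}m^{-\frac12}\Big|\sum_kc_k\jac mkk^{it}\Big|\Big\rangle_T\lle\big(T+MT^{\frac12}\big)^{\frac12}\|c\|.
\]
\end{lemma}

\begin{proof}
Assume $M\ge1$. We first bound the last term of Lemma \ref{lem:short} for arbitrary $\beta$. Write $l=l_0l_1$, where $l_1$ is odd and squarefree and $l_0$ is a square or twice a square. Note that $\sum_{l_0\le L}l_0^{-1/2}\lle1$. For fixed $l_0$, the bounds \eqref{eq:HB} and \eqref{eq:MVT} give
\[
\flatsum_{l_1\sim\Lambda}\frac{\langle B_r(l_0l_1,\cdot)\rangle_{T'}^2}{\sqrt{l_1}}\lle\Lambda^{-\frac12}\min\Big\{\Lambda+M,\ \Lambda+\frac{\Lambda M}T\Big\}\sum_m|\beta_{rm}|^2\le\big(\Lambda^{\frac12}+MT^{-\frac12}\big)\sum_m|\beta_{rm}|^2.
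\]
Sum over $r$, $l_0$ and dyadic $\Lambda\le L$. For $1\le N\le T^2$, the left hand side of Lemma \ref{lem:short} is thus
\[
\lle\big(N/T+MT^{\frac12}+M(N/T)^{\frac12}\big)\|\beta\|^2\ll\big(T+MT^{\frac12}\big)\|\beta\|^2.
\]
Dualize this inequality and insert it into \eqref{eq:Gal}. Using quadratic reciprocity in each residue class of $m$ modulo $4$, we obtain
\[
\flatsum_{m\le M}\Big\langle\sum_kc_k\jac mkk^{it}\Big\rangle_T^2\lle\big(T+MT^{\frac12}\big)\|c\|^2.
\]
Finally, factor a general $m$ as $m_0m_1$ in the same way as $l$, and absorb $\jac{m_0}k$ into $c_k$. The lemma follows from the triangle inequality in $m_0$ and Cauchy--Schwarz in $m_1$.
\end{proof}

\section{Analyzing the sums averaged over the family}\label{sec:bounds}

\subsection{Bounds on $\GL_1$}

\begin{proposition}\label{prop:shortfam}
Fix $0<c\le\frac1{25}$. Suppose that $D^{5c}\le H\le D^{1-c}$, that $\cE(D^{2c})\le HD^{-c}$, and that $q,Y\le D^{c/2}$. Then $\#\cF\asymp H/q$ and $E(Y)\ll_cYHD^{-c^2}$.
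\end{proposition}

\begin{proof}
For $k\le D^c$, Lemma \ref{lem:disc} with $z=D^{2c}$ has error $O(HD^{-c})$. This gives $\#\cF\asymp H/q$. The function $e(kX/d)$ has variation $O(Y)$ on $I$ for such $k$. By partial summation, these $k$ contribute $O(YHD^{-c}\log D)$ to \eqref{eq:E}.

For $k>D^c$, the terms containing $g(k)$ contribute $O(HD^{-c/2})$, by \eqref{eq:g}. Split the others into ranges $k\sim K$. If $K>D^{3/4}$, apply Lemma \ref{lem:mixed} and partial summation to the sum over $k$. This gives $O(q^{1/2}HD^{-1/4}\log D)$.

If $D^c\le K\le D^{3/4}$, cover $I$ by $O(H/Q)$ subintervals $J'$ of length $Q=D^{5c}\le D^{1/5}$. Fix $d_0\in J'$. For $d\in J'$ we have $kX/d=kX/d_0+(k/K)\xi_d$, where $\xi_d\ll KYQ/D\ll1$. Expanding $e((k/K)\xi_d)$ as a power series separates $k$ from $d$. It therefore suffices to bound $\sum_{d\in\cF\cap J'}|\sum_{k\sim K}c_k\chi_d(k)|$ when $|c_k|\le1/K$.

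Let $r=\lceil1/c\rceil$, so that $K^r\ge D$. The $r$th power of the inner sum has length at most $(2K)^r$, with coefficients $O(K^{-r}D^\eps)$. By H\"older's inequality and \eqref{eq:HB2},
\[
\sum_{d\in\cF\cap J'}\Big|\sum_{k\sim K}c_k\chi_d(k)\Big|\ll Q^{1-\frac1{2r}}\bigg(\sum_{\substack{|d|\le D\\ d\text{ fundamental}}}\Big|\sum_{k\sim K}c_k\chi_d(k)\Big|^{2r}\bigg)^{\frac1{2r}}\ll Q^{1-\frac1{2r}}D^\eps.
\]
Since $5c/2r>c^2$, summing over $J'$ and $K$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:longfam}
If $H\ge D^{1/2}$ and $q\le D$, then $E(Y)\lle Y\big(H^{1/3}D^{1/6}+HD^{-1/4}\big)$.
\end{proposition}

\begin{proof}
Both $H^{1/2}$ and $D^{1/3}$ are at most $H^{1/3}D^{1/6}$, so errors of these sizes are admissible. Consider the part of \eqref{eq:E} with $k\sim K$. We may assume that $(k,q)=1$.

\emph{The terms $k\in\cK$.} There are $O(K^{1/2})$ of these. If $K>D^{1/2}$, they contribute $O(HD^{-1/4})$ trivially. Otherwise Lemma \ref{lem:disc} and partial summation bound them by
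\[
\lle K^{-\frac12}\Big(1+\frac{KYH}D\Big)\big(H^{\frac12}+D^{\frac13}\big)\ll H^{\frac12}+D^{\frac13}+YHD^{-\frac14}.
\]

For the remaining $k$ we have $g(k)=0$. Fix a class, and write $\mu^2=\lambda_z+(\mu^2-\lambda_z)$ with
\[
z=z_0K^{-\frac12},\qquad z_0=\min\{H^{\frac13}D^{\frac16},\,D^{\frac38}\}.
\]

\emph{The contribution of $\lambda_z$.} This vanishes unless $z\ge1$, in which case $zK\le z_0^2$. Write $k=2^jb^2k_1$, with $b$ odd and $k_1>1$ odd and squarefree. Put $n=a^2m$, where $a\le z$ and $(a,2qk)=1$. Detect the condition $(m,b)=1$ by a sum over $f\mid(m,b)$. Then $d=\nu n$ runs through a progression with common difference $\Delta=8q\nu a^2f$. As a function of the index along this progression, the remaining character is a constant multiple of a translate of $\jac\cdot{k_1}$.

Cut $J$ into $O(1+(KY)^{1/2}H/D)$ pieces of length at most $D(KY)^{-1/2}$. On each piece, $kX/d$ is a linear function plus a function of variation $O(1)$. With respect to the index, the linear function has slope $\beta\ll\Delta KY/D$. Apply partial summation and Lemma \ref{lem:mixed}. The last term of that lemma is present only if $2k_1|\beta|>1$, so we may multiply it by $(2k_1|\beta|)^{1/4}$. The sum along the progression is therefore
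\[
\lle Y\Big(K^{\frac12}+\frac{KH}D+\frac{H}{\Delta^{3/4}D^{1/4}}\Big(\frac K{k_1}\Big)^{\frac14}\Big).
\]
Now $\sum_a\Delta^{-3/4}\ll1$, and $K^{-1}\sum_{k\sim K}(K/k_1)^{1/4}\ll\sum_{j,b}(2^jb^2)^{-3/4}\ll1$. So $\lambda_z$ contributes
\begin{equation}\label{eq:small}
\lle Y\big(z_0+z_0^2H/D+HD^{-\frac14}\big).
\end{equation}

\emph{The contribution of $\mu^2-\lambda_z$.} This time write $n=a^2m$ with $m$ squarefree. Then $|\mu^2(n)-\lambda_z(n)|$ is at most $\sigma_0(a)$, and it vanishes unless $a>z$. By \eqref{eq:pairs}, the terms with $a>D^{1/3}$ contribute $\lle HD^{-1/3}+D^{1/3}$.

Suppose that $z<a\le D^{1/3}$. There are $O(1+H/qa^2)$ choices of $m$. Since $m\equiv n\bmod8$, the number $\nu m$ is a fundamental discriminant. Hence $\bar\chi\chi_{\nu m}$ is primitive, of conductor $\ff\asymp qD/a^2$. Also $\chi_{\nu n}(k)=\chi_{\nu m}(k)\one{(k,a)=1}$. Restore the terms $k\in\cK$, remove the condition $(k,a)=1$ by M\"obius inversion, and apply Lemma \ref{lem:mixed}. This gives
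\[
\sum_{k\sim K,\ k\notin\cK}\frac{\bar\chi\chi_{\nu n}(k)}ke\Big(\frac{kX}{\nu n}\Big)\lle\min\Big\{1,\ K^{-\frac12}+\ff^{-\frac12}+\frac{\ff^{1/2}}K\Big\}.
\]
Summing over $m$ and $a$, we get
\begin{equation}\label{eq:large}
\lle D^{\frac13}+\frac H{zK^{1/2}}+\frac H{D^{1/2}}+\frac{HD^{1/2}}{z^2K}\ll D^{\frac13}+\frac{HD^{1/2}}{z_0^2},
\end{equation}
because $z_0\le D^{1/2}$. With our choice of $z_0$, both \eqref{eq:small} and \eqref{eq:large} are admissible.
\end{proof}

\subsection{Bounds on $\GL_2$}

Here $q$ is fixed, and $\nu\cN$ is a class. Given $D^{1/2}\le R\le D$, choose a smooth $0\le w_R\le1$ which equals $1$ on $I/\nu$, vanishes at distance more than $D/R$ from it, and satisfies $w_R^{(j)}\ll(R/D)^j$. Integration by parts gives
\begin{equation}\label{eq:wR}
\tilde w_R(s)\ll D^\sigma|s|^{-1}(1+|t|/R)^{-B}\qquad(\tfrac12\le\sigma\le2).
\end{equation}
The first proposition controls the cost of smoothing the cutoff $n<x$.

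\begin{proposition}\label{prop:edge}
If $N\asymp D^2$ and $D^{1/2}\le T\le H^{2/3}$, then
\[
\sum_{N\le n\le Ne^{1/T}}\Big|\sum_{d\in\cF}\chi_d(n)\Big|^2\lle\frac{HD^2}T.
\]
\end{proposition}

\begin{proof}
For $m\in\cN$, the character $\chi_{\nu m}$ is $\jac\cdot m$ times a character independent of $m$. We may therefore apply Lemma \ref{lem:short} with $M=D$ and with $\beta$ the indicator function of $\cN$. Then $L\ll T'$, and only squarefree $r$ coprime to $2q$ occur.

In $B_r(l,t)$, replace the condition $rm\in I/\nu$ by $w_T(rm)$. The error is $O(1+D/rT)\ll(D/r)^{1/2}$. Detect the congruence by characters $\psi$ modulo $8q$, and let $\psi_l=\psi\jac{4l}\cdot$, which is a character modulo $8ql$. We have
\[
\sum_{(m,r)=1}\frac{\mu^2(m)\psi_l(m)}{m^s}=\frac{L(s,\psi_l)}{L(2s,\psi_l^2)}\prod_{p\mid r}\Big(1+\frac{\psi_l(p)}{p^s}\Big)^{-1},
\]
and this is $\lle|L(s,\psi_l)|$ for $\sigma\ge\frac12+\eps$. Apply Mellin inversion to $w_T$ and move to $\sigma=\frac12+\eps$. By \eqref{eq:wR}, Minkowski's inequality and \eqref{eq:L2}, the new integral has mean square $\lle D/r$ over $|t|\le T'$.

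We cross a pole only if $\psi_l$ is principal, which forces $l\in\cK$. Its residue is $\ll|\tilde w_T(1+it)|/r\ll\min\{H,D/|t|\}/r$. Hence
\[
\langle B_r(l,\cdot)\rangle_{T'}^2\lle\frac Dr+\one{l\in\cK}\frac{HD}{r^2T}.
\]
Since $\sum_{l\in\cK,\,l\le L}l^{-1/2}\lle1$, Lemma \ref{lem:short} gives the bound $\lle HD^2/T+D^2T^{1/2}$. The first term dominates, because $T^{3/2}\le H$.
\end{proof}

The second proposition handles the terms $k\notin\cK$ of \eqref{eq:dual}.

\begin{proposition}\label{prop:tri}
Let $1\le T\le R$, $D^{1/2}\le R\le D$ and $1\le b\le D$. Let $c_k$ be supported on squarefree $1<k\le T^2$ coprime to $2q$. Then
\[
\frac1T\int_{-T}^T\bigg|\sum_kc_kk^{it}\sum_{n\in\cN,\ (n,b)=1}\jac nkn^{-2it}\bigg|dt\lle D^{\frac14}R^{\frac{11}8}\|c\|.
\]
\end{proposition}

\begin{proof}
Replace the condition $n\in I/\nu$ by $w_R(n)$. This affects $O(D/R)$ odd squarefree $n$. By Cauchy--Schwarz and \eqref{eq:HB}, the cost is $\lle(D/R)^{1/2}(D+T^2)^{1/2}\|c\|\ll(DR)^{1/2}\|c\|$, which is admissible.

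Detect the congruence by characters. We are left with a primitive $\psi$ of conductor $\ff\mid8q$. The character $\psi_k=\psi\jac\cdot k$ is primitive of conductor $\ff k>1$. The inner sum is now
\begin{multline*}
\sum_{(n,2qb)=1}\mu^2(n)\psi_k(n)w_R(n)n^{-2it}\\
=\sum_{f\mid2qb}\ \sum_{(a,2qbk)=1}\ \sum_{m\ge1}\mu(f)\mu(a)\psi(a)^2\psi_k(fm)\,w_R(fa^2m)(fa^2m)^{-2it}.
\end{multline*}
Fix $f$, a range $a\sim A$, and the residue of $k$ modulo $4$. The last choice fixes the parity of $\psi_k$. We have $m\asymp N:=D/fA^2$, and we may assume that $N\gg1$. Insert a redundant weight $\Omega(m/N)$, with $\Omega\in C_c^\infty(0,\infty)$ fixed.

Apply Mellin inversion to $w_R$ on the line $\frac12+iu$, and put $v=2t+u$. Detect the condition $(a,k)=1$ by a sum over $h\mid(a,k)$. By \eqref{eq:wR} and Cauchy--Schwarz in $t$, it remains to bound
\begin{equation}\label{eq:CS}
\Big(\frac Df\Big)^{\frac12}\sum_{h<2A}\Big\langle\sum_{a\sim A,\ h\mid a}\alpha_aa^{-1-2iv}\Big\rangle_T\ \langle Z_h\rangle_T
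\end{equation}
uniformly for $|u|\le RD^\eps$, where
\[
Z_h(t)=\sum_{h\mid k}c_k'k^{it}\sum_m\Omega\Big(\frac mN\Big)\frac{\psi_k(m)}{m^{1/2+iv}}.
\]
Here $|\alpha_a|\le1$ and $|c_k'|\le|c_k|$, and these coefficients do not depend on $t$. By \eqref{eq:MVT}, the first mean in \eqref{eq:CS} is $\ll h^{-1/2}(A^{-1}+T^{-1})^{1/2}$.

We estimate $Z_h$ in two ways. Put $C_h^2=\sum_{h\mid k}|c_k|^2$. Lemma \ref{lem:hybrid} gives at once $\langle Z_h\rangle_T\lle(T+NT^{1/2})^{1/2}C_h$. Alternatively, Lemma \ref{lem:reflect} with $L=D^{2\eps}T^2R/N$ turns the sum over $m$ into
\[
\frac{\omega_{\psi_k}}{2\pi}\int_{-\infty}^\infty\tilde\Omega(i\xi)N^{i\xi}\gamma_{\psi_k}(\tfrac12+iv+i\xi)(\ff k)^{-iv-i\xi}\sum_{l\le L}\bar\psi_k(l)l^{-\frac12+iv+i\xi}d\xi.
\]
The gamma factor has modulus $1$ and does not depend on $k$. For each $\xi$, absorb $\omega_{\psi_k}k^{-iu-i\xi}$ into $c_k'$. The remaining power of $k$ in $Z_h$ is $k^{it-2it}=k^{-it}$. Minkowski's inequality and Lemma \ref{lem:hybrid} therefore give $\langle Z_h\rangle_T\lle(T+LT^{1/2})^{1/2}C_h$.

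By Cauchy--Schwarz, $\sum_hh^{-1/2}C_h\lle\|c\|$. Also $f^{-1}\min\{N,L\}\lle M$, where
\[
M=\min\Big\{\frac D{A^2},\ \frac{A^2T^2R}D\Big\}.
\]
Taking weighted geometric means shows that $M\le A(T^2R)^{3/4}D^{-1/2}$ and $M\le TR^{1/2}$. The square of \eqref{eq:CS} is thus
\begin{align*}
&\lle D\Big(\frac1A+\frac1T\Big)\big(T+MT^{\frac12}\big)\|c\|^2\\
&\ll D\big(T+T^2R^{\frac34}D^{-\frac12}+(TR)^{\frac12}\big)\|c\|^2\ll D^{\frac12}R^{\frac{11}4}\|c\|^2.\qedhere
\end{align*}
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:range}}

Suppose that $H$ and $\cE(D^{2c})$ satisfy the hypotheses of Proposition \ref{prop:shortfam}. Then that proposition, Proposition \ref{prop:reduce} and Lemma \ref{lem:M1} give \eqref{eq:mur} with $\eta=c^2/5$. For (i) and (iii) it suffices to check these hypotheses, with $c$ small in terms of $\delta$.

\emph{Part \textup{(i)}.} Put $\theta=\frac12(\delta+\vartheta)$. Trivially $H\ge\#\cF-1$, and Lemma \ref{lem:disc} gives $H\ll q(\#\cF+D^{1/2})$. So $D^\theta\le H\le D^{1-c}$ if $c$ is small. By Lemma \ref{lem:sieve},
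\[
\cE(D^{2c})\ll HD^{-2c+\eps}+D^{4c}+HD^{-\eta_0},
\]
which is $o(HD^{-c})$ if $c$ is small.

\emph{Part \textup{(iii)}.} Sum the first inequality of \eqref{eq:pairs} over the integers $D\sim X$, with $z=D^{2c}$. There are $O(X^{1-2c})$ triples $(\nu,a,m)$ in all, and each is counted $O(X^\delta)$ times. Hence $\cE(D^{2c})>HD^{-c}$ for only $O(X^{1-c})$ of these $D$. Now sum over dyadic ranges.

\emph{Part \textup{(ii)}.} Take $q=1$ and $\tau=0$, so that $\omega=1$ and
\[
\sqrt y\,\cM_1(y)=\sum_k\frac{g(k)}{\pi k}\sin2\pi ky,\qquad \frac{\Psi_d(vd)}{\sqrt d}=\sum_k\frac{\chi_d(k)}{\pi k}\sin2\pi kv,
\]
the second identity holding in $L^2$. Let $\cF$ consist of $\lfloor X^\delta\rfloor$ consecutive fundamental discriminants in $[X,2X]$. Then $H\ll X^\delta+X^{1/2}$, by Lemma \ref{lem:disc}.

Fix $k$, multiply \eqref{eq:mur} by $2\pi k\sqrt y\sin2\pi ky$, and integrate over $1\le y\le2$. The main term gives $g(k)$. In the term indexed by $d$, substitute $y=vd/D$. The P\'olya--Vinogradov inequality shows that this term gives $\chi_d(k)+O_k(HD^{-1}\log D)$. After decreasing $\eta$, the mean of $\chi_d(k)$ over $\cF$ is therefore $g(k)+O_k(X^{-\eta})$.

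Let $N_k(J)$ be the sum of $\chi_d(k)$ over the fundamental discriminants in an interval $J$. Fix $\delta<\theta<1$, and decrease $\eta$ so that $\eta\le\theta-\delta$. Cutting $J$ into blocks as above, we find
\begin{equation}\label{eq:Nk}
N_k(J)=g(k)N_1(J)+O_k(|J|X^{-\eta})\qquad\big(J\subseteq[X,2X],\ |J|\gg X^\theta\big).
\end{equation}
Multiplication by $5$ is a bijection from the fundamental discriminants in $J$ coprime to $5$ onto those in $5J$ divisible by $5$. Thus $N_{25}(J)=N_1(5J)-N_{25}(5J)$. Since $g(25)=\frac56$, \eqref{eq:Nk} yields
\[
\frac{N_1(5J)}{|5J|}=\frac{N_1(J)}{|J|}+O(X^{-\eta}).
\]
Apply this to $5^jJ\subseteq[5^jX,2\cdot5^jX]$ for every $j\ge0$. The errors form a geometric series, and $N_1(5^jJ)/|5^jJ|\to\varrho=3/\pi^2$ by Lemma \ref{lem:disc}. Consequently
\[
N_k(J)=\frac3{\pi^2}g(k)|J|+O_k(|J|X^{-\eta}).
\]

If $n>1$ is squarefree and coprime to $6$, then exactly one of $n$ and $3n$ is a fundamental discriminant. The number of such $n\in J$ is therefore
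\[
N_{36}(J)+N_4(3J)-N_{36}(3J)=\frac3{\pi^2}|J|\big(1+O(X^{-\eta})\big).
\]
Summing this over $J$, $J/2$, $J/3$ and $J/6$ gives \eqref{eq:sqfree}. So $\vartheta\le\theta$ for every $\theta\in(\delta,1)$. \qed

\subsection{Proof of Theorem \ref{thm:error}}

Lemma \ref{lem:disc} gives $\#\cF\asymp H/q$ in the stated range. The upper bound now follows from Propositions \ref{prop:reduce} and \ref{prop:longfam} and Lemma \ref{lem:M1}.

Fix $\chi,\ell,\tau$, and let $y\asymp1$ and $H=D^\delta$ with $\frac47<\delta<1$. Then $D^{1/6}H^{-2/3}+D^{-1/4}$ is smaller than $(H/D)^{1/2}$ by a power of $D$. The same results, with \eqref{eq:MR}, give
\begin{equation}\label{eq:second}
S(x)-\omega x^{i\tau}\cM_1(y)=\frac{\omega x^{i\tau}}{\sqrt y}\Favg\Big(\cR\Big(y+y\frac{D-d}d\Big)-\cR(y)\Big)+o\big((H/D)^{\frac12}\big).
\end{equation}
From the definition of $\cR$,
\[
\cR\Big(\frac jq+v\Big)-\cR\Big(\frac jq\Big)=\frac{i^\kappa}{2\pi i}\sum_{m\ge1}\ \sum_{k=\pm m^2}\bar\chi(k)\,e\Big(-\frac{jk}q\Big)g(m^2)\frac{1-e(-kv)}k.
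\]
For $(m,q)=1$ we have $g(m^2)=\sum_{f\mid m}\mu(f)\prod_{p\mid f}(p+1)^{-1}$. So the bounded function $g(m^2)\one{(m,q)=1}$ has a mean value on each residue class modulo $q$, and its overall mean is
\[
\bar g=\prod_{p\mid q}\Big(1-\frac1p\Big)\prod_{p\nmid q}\Big(1-\frac1{p(p+1)}\Big)>0.
\]
Viewing the series as a Riemann sum in $u=m\sqrt v$, we find constants $c_j$ such that
\[
\cR(j/q+v)-\cR(j/q)=(c_j+o(1))\sqrt v\qquad(v\to0^+).
\]
Since $\sum_{j=1}^q\bar\chi(j)e(-jk/q)=\chi(-k)G(\bar\chi)$, we have
\[
\Big|\sum_{j=1}^q\bar\chi(j)c_j\Big|=\sqrt q\,\bar g\int_0^\infty\frac{\sin2\pi u^2}{\pi u^2}du=\sqrt q\,\bar g.
\]
Hence some $c_j$ is nonzero. The elements of $\cF$ are distinct integers, so the mean of $\sqrt{D-d}$ over $\cF$ is $\gg\sqrt{\#\cF}\gg\sqrt H$. At $y=j/q$, the absolute value of \eqref{eq:second} is therefore $\gg(H/D)^{1/2}$. \qed

\subsection{Proof of Theorem \ref{thm:gl2}}

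Lemmas \ref{lem:W}, \ref{lem:coef} and \ref{lem:disc} show that $\cM_2$ converges absolutely and locally uniformly. They also show that
\[
\int_0^\infty\cM_2(y)y^{-s-\frac12}dy=\pi^{2s-1}\frac{\gamma(s)}s\sum_k\overline{a(k)}g(k)k^{s-1}\qquad(\tfrac14<\sigma<\tfrac12),
\]
so $\cM_2$ is not identically zero. By Lemma \ref{lem:disc}, $\#\cF\asymp H$. Let $T_0\asymp D^{6/19}H^{4/19}$ be a power of $2$. Then $D^{14/27}\ll T_0\ll D^{10/19}$, and in particular $T_0\le H^{2/3}$.

\emph{Smoothing.} Replace the condition $n<x$ by the weight \eqref{eq:tele} at $u=n/x$. This affects the terms with $|\log(n/x)|\le1/T_0$ and those with $n\ll x/T_0^2$. For the former use Cauchy--Schwarz, \eqref{eq:RS} and Proposition \ref{prop:edge}, noting that $x/T_0\gg x^{14/19}$. For the latter use \eqref{eq:RS} alone. The change in $S(x)$ is
\begin{equation}\label{eq:err1}
\lle\frac1{HD}\Big(\frac{D^2}{T_0}\Big)^{\frac12}\Big(\frac{HD^2}{T_0}\Big)^{\frac12}+\frac D{T_0^2}\ll\frac D{T_0H^{1/2}}.
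\end{equation}
Now apply \eqref{eq:dual} for each $T$.

\emph{The terms $k\notin\cK$.} Those with $k>(TD^\eps)^2$ are negligible. In the others take $\sigma=\frac12$ in $W_T$, and use \eqref{eq:UT} to truncate the integral at $|t|=TD^\eps$. Write $k=rk'$ as in Section \ref{sec:dual2}, with $r=k_0b^2$. For $d=\nu n$ in a class,
\[
\chi_d(k)=\chi_{\nu n_0}(k_0)\jac\nu{k'}\one{(n,b)=1}\jac n{k'}.
\]
For each $r$, apply Proposition \ref{prop:tri} with $TD^\eps$ in place of $T$, with $R=T_0D^\eps$, and with $|c_{k'}|\le|a(rk')|(rk')^{-1/2}$. By Lemma \ref{lem:coef}, the sum of $\|c\|$ over $r$ is $\lle1$. The total contribution to $S(x)$ is therefore
\begin{equation}\label{eq:err2}
\lle D^{\frac14}T_0^{\frac{11}8}H^{-1}.
\end{equation}
By the choice of $T_0$, both \eqref{eq:err1} and \eqref{eq:err2} are $\lle(D^{26}/H^{27})^{1/38}$.

\emph{The terms $k\in\cK$.} Taking $\sigma=\frac34$ and using \eqref{eq:tele}, we get
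\[
\sum_TW_T(v)=\int\varpi(\xi)\Big(e^{\xi/2T_0}W\big(ve^{\xi/T_0}\big)-T_0^{-1}e^{\xi/2}W\big(ve^\xi T_0^{-2}\big)\Big)d\xi.
\]
Lemma \ref{lem:W} gives $W(v)\ll v^{-\eps}$ for all $v>0$. A weighted geometric mean of its two bounds gives $W(ve^\xi)-W(v)\ll|\xi|^{1/2-2\eps}v^{-\eps/3}$ for $v\gg1$ and $|\xi|\le2$. Since $1/T_0\le H/D$, it follows that for $d\in I$
\[
\sum_TW_T\Big(\frac{\pi^2kx}{qd^2}\Big)-W(\pi^2ky)\lle(H/D)^{\frac12}k^{-\eps/3}.
\]
By Lemma \ref{lem:coef}, this difference contributes $\lle(H/D)^{1/2}$ to $S(x)$.

Finally, Lemma \ref{lem:disc} shows that the mean of $\chi_d(k)$ over $\cF$ is $g(k)+O(\sigma_0(k)D^{1/2}/H)$. We have $W(\pi^2ky)\ll k^{-1/5}$, so these errors are summable by Lemma \ref{lem:coef}. What remains is $\omega\cM_2(y)+O(D^{1/2}/H)$, and $D^{1/2}/H\le(H/D)^{1/2}$. \qed

\appendix

\section{Auxiliary proofs}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:M1}]
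Let $\tau_1=1+|\tau|$ and $u_0=\min\{1,\tau_1/v\}$. The phases in $\Phi(v)$ are $\tau\log u\pm2\pi uv$. The range $u\le u_0$ contributes $O(u_0\tau_1^{-1/2})$, trivially if $|\tau|\le1$ and by the second derivative test otherwise. If $u_0<1$, the rest contributes $O(1/v)$ by the first derivative test. Thus
\[
\Phi(v)\ll\min\{\tau_1^{-1/2},\,\tau_1^{1/2}/v\}.
\]
Summing over $m$ gives $\cM_1(y)\ll1$, and then \eqref{eq:MR} gives $Z(y)\ll1$. Hence
\[
yZ'(y)=-(\tfrac12+i\tau)Z(y)+i\tau y^{-1/2}\cR(y)\ll\tau_1.
\]
The second assertion follows from \eqref{eq:MR} and the H\"older bound for $\cR$, since $\frac x{qd}=y(1+O(H/D))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:W}]
For $\frac14\le\sigma\le\frac34$ and $|t|$ large, Stirling's formula gives
\[
\gamma(s)/s=c_\pm(\sigma)|t|^{-2\sigma}e^{i\phi(t)}\big(1+O(1/|t|)\big),
\]
with $\phi$ real and $|\phi''(t)|\asymp1/|t|$. So the integral defining $W$ converges absolutely, and $W(v)\ll v^{1/4}$. By the second derivative test, the integral of $\gamma(s)v^{it}/s$ over any subinterval of $T\le|t|\le2T$ is $O(T^{1/2-2\sigma})$, uniformly in $v$.

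For large $v$, move the part $|t|\le\sqrt v$ of the contour to $\sigma=\frac14$. That part contributes $O(v^{-1/4}\log v)$. The horizontal segments contribute $O(v^{-1/2})$, and the rest contributes $O(v^{-1/4})$.

For the difference, stay on $\sigma=\frac34$. The integrand acquires the factor $e^{(s-1/2)\xi}-1$. On $|t|\le2T$, with $1\le T\ll1/|\xi|$, this factor has size and variation $O(T|\xi|)$. So each such dyadic range contributes $O(v^{1/4}|\xi|)$, as does the range $|t|\le1$. For larger $T$, treat the two terms separately; each gives $O(v^{1/4}/T)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coef}]
By multiplicativity the sum is an Euler product. The factors at $p\mid2q$ are finite. At any other prime the factor is
\[
\sum_{j\ge0}\Big(\frac{|a(p^{2j})|^2}{p^{2j(1+\eps)}}+\frac{|a(p^{2j+1})|^2}{p^{(2j+1)(1+\eps)}}\Big)^{\frac12}=1+O\Big(\frac{|a(p)|^2+1}{p^{1+\eps}}+p^{-\frac{75}{64}}\Big),
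\]
by the inequality $|a(p^2)|\le|a(p)|^2+1$ and the Kim--Sarnak bound. The product converges by \eqref{eq:RS}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mixed}]
Expand $\psi$ in additive characters. This bounds the sum by
\[
\ff^{-1/2}\sum_{j\bmod\ff,\ (j,\ff)=1}\min\big\{N,\ \mathrm{dist}(\beta+j/\ff,\mathbb{Z})^{-1}\big\}.
\]
At most one of these distances is less than $1/2\ff$, and none is if $\ff>1$ and $|\beta|\le1/2\ff$. The other terms of the sum over $j$ add up to $O(\ff\log2\ff)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reflect}]
Write the sum as $\frac1{2\pi i}\int_{(2)}\tilde w(s)L(s,\psi)\,ds$. Move to $\sigma=-B$, apply the functional equation, and expand $L(1-s,\bar\psi)$. The terms $l>L$ contribute $\ll\ff^{1/2}T^{3/2}(\ff T/NL)^B$, which is negligible since $B$ is arbitrary. As $\gamma_\psi$ is holomorphic for $\sigma<1$, the other terms may be moved back to $\sigma=\frac12$.
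\end{proof}

\section{Glossary}\label{sec:gloss}

\begin{center}
\begin{tabular}{ll}
$E(Y)$ & error in the averaged P\'olya expansion, \eqref{eq:E}\\
$\cE(z)$, $\lambda_z$ & sieve error and truncated sieve, Section \ref{sec:disc}\\
$\cF$, $I$, $H$ & the family, its interval, and the length of that interval\\
$g(k)$ & limiting mean of $\chi_d(k)$\\
$\cK$ & set containing the support of $g$, Section \ref{sec:dual2}\\
$\cM_1$, $\cM_2$ & murmuration functions on $\GL_1$ and $\GL_2$\\
$\nu\cN$ & a class of discriminants, Section \ref{sec:disc}\\
$y$ & $x/qD$ on $\GL_1$, and $x/qD^2$ on $\GL_2$\\
$\vartheta$ & threshold for squarefree integers in short intervals, \eqref{eq:sqfree}\\
$\omega$ & common root number of the family
\end{tabular}
\end{center}

\end{document}
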